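\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{bonk}{Bonk's criterion}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\MJ}{\mathcal{J}}
\newcommand{\MF}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Uniformization of carpet Julia sets]{A short proof of the quasisymmetric
uniformization of Sierpi\'nski carpet Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu, Yang and Zeng proved that if the critical orbits of a rational map do not
accumulate on the peripheral circles of its carpet Julia set, then these circles
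are uniform quasicircles and are uniformly relatively separated, so that the Julia
set is quasisymmetric to a round carpet. We obtain both properties from one estimate,
proved with a single inverse branch and the theorems of Schwarz, Montel and Koebe.
Neither Ma\~n\'e's theorem nor moduli of annuli are needed. We also extend their
companion theorem on semi-hyperbolic maps to maps with recurrent critical points
whose orbits stay away from the peripheral circles.
\end{abstract}

\subjclass[2020]{Primary: 37F10; Secondary: 30L10}
\keywords{Sierpi\'nski carpet; Julia sets; quasicircles; relative separation}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quasisymmetric equivalence}

Two metric spaces $(X,d)$ and $(Y,d')$ are \emph{quasisymmetrically equivalent} if
there are homeomorphisms $h:X\to Y$ and $\theta:[0,\infty)\to[0,\infty)$ with
\[
\frac{d'(h(x),h(y))}{d'(h(x),h(z))}\le\theta\left(\frac{d(x,y)}{d(x,z)}\right)
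\quad\text{for all distinct }x,y,z\in X.
\]
We study this relation for \emph{carpets}. These are the nowhere dense sets
$\EC\setminus\bigcup_{i\ge1}D_i$, where the $D_i$ are Jordan domains with disjoint
closures and with spherical diameters tending to zero. The curves $\partial D_i$ are
the \emph{peripheral circles}, and the carpet is \emph{round} if they are all
geometric circles.

The peripheral circles are \emph{uniform quasicircles} if there is a constant $K$
such that any two distinct points $x,y$ of any one circle are joined by a subarc of
diameter at most $K\dist(x,y)$. They are \emph{uniformly relatively separated} if
\[
\Delta(C,C'):=\frac{\dist(C,C')}{\min\{\diam C,\diam C'\}}
\]
has a positive lower bound over all pairs of distinct circles. Both definitions
refer to the spherical metric.

\begin{bonk}[{\cite[Corollary 1.2]{Bon11}}]
A carpet whose peripheral circles are uniform quasicircles and are uniformly
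relatively separated is quasisymmetrically equivalent to a round carpet.
\end{bonk}

Bonk, Lyubich and Merenkov verified these two conditions for the carpet Julia sets
of subhyperbolic rational maps \cite[Theorem 1.10]{BLM16}. Qiu, Yang and Zeng
\cite{QYZ19} then allowed infinite critical orbits in the Julia set. More recently,
He, Xiao and Yang proved an analogous theorem for Cantor bubble Julia sets
\cite{HXY26}, and Luo and Ntalampekos determined when the Fatou components of a
geometrically finite map can be made round simultaneously by a quasiconformal map
\cite{LN26}. The purpose of this article is to simplify the proof of the theorem of
Qiu, Yang and Zeng.

\subsection{Statement of the main results}

Let $f$ be a rational map of degree at least two, with Julia set $\MJ_f$. The
\emph{$\omega$-limit set} $\omega(z)$ consists of the subsequential limits of the
orbit of $z$.

\begin{thm}[{\cite[Theorem 1.1]{QYZ19}}]\label{thm-1}
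Suppose that $\MJ_f$ is a carpet and that, for every critical point $c$, the set
$\omega(c)$ meets no peripheral circle. Then the peripheral circles are uniform
quasicircles and are uniformly relatively separated. Consequently $\MJ_f$ is
quasisymmetrically equivalent to a round carpet.
\end{thm}

A critical point $c$ is \emph{recurrent} if $c\in\omega(c)$. Theorem \ref{thm-1}
permits such points in $\MJ_f$. Our method also gives the following.

\begin{thm}\label{thm-2}
Suppose that $\MJ_f$ is a carpet, that $f$ has no parabolic periodic point, and that
$\omega(c)$ meets no peripheral circle when $c$ is a recurrent critical point. Then
the peripheral circles are uniform quasicircles. They are uniformly relatively
separated if and only if, for every critical point $c$, the set $\omega(c)$ meets no
peripheral circle.
\end{thm}

This contains \cite[Theorem 1.2]{QYZ19}, where $f$ is assumed to be
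\emph{semi-hyperbolic}, that is, to have no parabolic periodic point and no recurrent
critical point in $\MJ_f$. Indeed, for such a map the $\omega$-limit sets of the
recurrent critical points lie in the Fatou set. We do not treat the rigidity theorems
or the example in \cite{QYZ19}.

\subsection{Outline of the proofs and organization}

The proof of Theorem \ref{thm-1} in \cite{QYZ19} has three parts. The periodic circles
are shown to be quasicircles by means of Ma\~n\'e's theorem, a lemma on simply
connected pullbacks and a distortion theorem for maps of bounded degree. Uniformity
is then obtained by pulling back annuli. Separation is proved by another argument,
which estimates moduli under branched coverings and applies Teichm\"uller's module
theorem.

We replace the three parts by one. Take points $x\in C$ and $y\in C'$ on peripheral
circles, where $C'$ reaches a certain finite invariant union of circles $\Gamma$ no
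later than $C$ does. If $|x-y|$ is small compared with $\diam C$, some iterate sends
$x$ and $y$ to nearby points of $\Gamma$ and magnifies their distance to a definite
size. Join the images by a short arc of $\Gamma$ and pull this arc back. We get an arc
of $C$ from $x$ to $y$ whose diameter is comparable to $|x-y|$. For $C'=C$ this is the
quasicircle condition. For $C'\ne C$ no such arc exists, and this is separation.
The pullback is univalent, because we only pull back disks centered on $\Gamma$ and
the critical orbits stay away from $\Gamma$. As in \cite{QYZ19}, we rely on Sullivan's
theorem at the start and on Bonk's criterion at the end.

Magnifying by an iterate is the well-known \emph{conformal elevator}; see
\cite[\S4]{BLM16} and \cite[\S2]{Nta17}. Its use with Koebe's theorem to produce
quasicircles is also standard, and appears for instance in \cite{LN26}. The
simplification comes from running the elevator only along peripheral circles, and from
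reading off both of Bonk's conditions from the same arc.

Section \ref{sec-2} contains three elementary lemmas, and \S\ref{sec-3} completes the
proof of Theorem \ref{thm-1}. Theorem \ref{thm-2} is proved in \S\ref{sec-4}.
Ma\~n\'e's theorem is used only there.

\subsection{Notations}

We write $f^m$ for the $m$-th iterate, $\MF_f$ for the Fatou set, $B(z,r)$ for the open
Euclidean disk, and $\D=B(0,1)$. From now on $\dist$ and $\diam$ are Euclidean.
By \emph{Koebe's theorem} we mean the following two facts about a univalent map
$\varphi:\D\to\C$ (see \cite[\S1.3]{Pom92}):
\[
\varphi(\D)\supseteq B\bigl(\varphi(0),\tfrac14|\varphi'(0)|\bigr),\qquad
|\varphi(z)-\varphi(0)|\le|\varphi'(0)|\frac{|z|}{(1-|z|)^2}.
\]

\section{Some distortion estimates}\label{sec-2}

In the rest of the article, $\MJ_f$ is a carpet and $f$ has no parabolic periodic
point. The latter follows from the hypothesis of Theorem \ref{thm-1}, since a parabolic
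cycle lies on the boundaries of Fatou components and is the $\omega$-limit set of a
critical point \cite[\S10]{Mil06}.

By Sullivan's theorem \cite{Sul85}, every Fatou component is eventually periodic.
There are finitely many periodic components. Being simply connected, each is an
attracting basin or a Siegel disk \cite[\S\S13, 16]{Mil06}. In particular $\MF_f$
contains a periodic point, which we move to $\infty$ by a rotation of the sphere.
The Euclidean and spherical metrics are then comparable on $\MJ_f$, so we may verify
Bonk's conditions in the Euclidean metric.

\subsection{The level of a peripheral circle}

The peripheral circles are the boundaries of the Fatou components. The map $f$ sends
each Fatou component properly onto a Fatou component. Hence the image of a peripheral
circle is a peripheral circle, and its preimage is a finite union of peripheral
circles.

Consider the Fatou components which are periodic or contain a critical point, and let
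$\Gamma$ be the union of their boundaries and of all forward images of these
boundaries. Then $\Gamma$ is a finite union of peripheral circles and
$f(\Gamma)\subseteq\Gamma$. The \emph{level} $n(C)$ of a peripheral circle $C$ is the
least $n\ge0$ with $f^n(C)\subseteq\Gamma$.

\begin{lema}\label{level}
The map $f^{n(C)}$ sends $C$ homeomorphically onto a circle of $\Gamma$.
\end{lema}

\begin{proof}
Let $C=\partial U$ with $U$ a Fatou component, and let $n=n(C)$. For $j<n$ the
component $f^j(U)$ contains no critical point. So $f^n:U\to f^n(U)$ is a covering of a
Jordan domain, and is therefore conformal. By Carath\'eodory's theorem it is a
homeomorphism between the closures.
\end{proof}

\subsection{The scales at a point}

Fix $r_0>0$ and $L\ge1$ such that the closed $2r_0$-neighborhood of $\MJ_f$ contains no
pole of $f$ and no point of the cycle of $\infty$, and such that $|f'|\le L$ on it.
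Let $0<r\le r_0$; this number will be chosen later. For $x\in\MJ_f$ and $m\ge0$, let
$W_m(x)$ be the component of $f^{-m}(B(f^m(x),r))$ containing $x$. It is bounded, and
we put
\[
\rho_m(x):=\dist(x,\partial W_m(x)).
\]
Thus $B(x,\rho_m(x))$ is the largest disk about $x$ which $f^m$ sends into
$B(f^m(x),r)$.

\begin{lema}[Every small scale is reached]\label{scales}
Let $x\in\MJ_f$.

\textup{(1)} If $0<t\le1$, then $f^m(B(x,t\rho_m(x)))\subseteq B(f^m(x),tr)$.

\textup{(2)} If $0<s<\rho_n(x)$, then there is $m\ge n$ such that $\rho_m(x)\le Ls$
and $s<\rho_j(x)$ for $n\le j\le m$.
\end{lema}

\begin{proof}
Part (1) is the Schwarz lemma. If $\rho_j(x)>s$ for all $j\ge n$, then these iterates
$f^j$ are uniformly bounded on $B(x,s)$, and Montel's theorem contradicts $x\in\MJ_f$.
So there is a first $m\ge n$ with $\rho_{m+1}(x)\le s$. By (1),
\[
f^{m+1}\bigl(B(x,\rho_m(x)/L)\bigr)\subseteq f\bigl(B(f^m(x),r/L)\bigr)
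\subseteq B(f^{m+1}(x),r).
\]
Hence $\rho_m(x)/L\le\rho_{m+1}(x)\le s$.
\end{proof}

\begin{lema}[The size of a circle]\label{size}
Suppose that there is $M\ge1$ such that
\begin{equation}\label{shape}
\diam W_m(x)\le M\rho_m(x)\quad\text{whenever }f^m(x)\in\Gamma.
\end{equation}
Then there is $A\ge1$ such that $\diam C\le A\rho_{n(C)}(x)$ for every peripheral
circle $C$ and every $x\in C$.
\end{lema}

\begin{proof}
Cut each circle of $\Gamma$ into $N$ closed arcs of diameter less than $r$. Choose
$0<a<1$ so that all these arcs have diameter greater than $2ar$. Let $n=n(C)$. By
Lemma \ref{level}, their preimages under $f^n$ cut $C$ into consecutive arcs
$E_1,\dots,E_N$, numbered so that $x\in E_1$.

Let $z\in E_i$. Then $E_i\subseteq W_n(z)$, while $E_i\not\subseteq B(z,a\rho_n(z))$ by
Lemma \ref{scales}(1). Hence
\[
a\rho_n(z)\le\diam E_i\le M\rho_n(z).
\]
The choice $z=x$ gives $\diam E_1\le M\rho_n(x)$, and the choice $z\in E_i\cap E_{i+1}$
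gives $\diam E_{i+1}\le(M/a)\diam E_i$. So $A=N(M/a)^N$ works.
\end{proof}

Call an arc in $\Gamma$ \emph{short} if its diameter is less than $r$. Since $\Gamma$ is
a finite union of disjoint Jordan curves, there is $0<\delta\le1$, depending on $r$,
such that
\begin{equation}\label{short}
u,v\in\Gamma,\ \ 0<|u-v|<\delta r
\quad\Longrightarrow\quad u,v\text{ are the endpoints of a short arc.}
\end{equation}

\section{Geometry of the peripheral circles}\label{sec-3}

The next proposition contains both of Bonk's conditions.

\begin{prop}[Far apart or joined by a small arc]\label{main}
Under the hypothesis of Theorem \ref{thm-1} there is a constant $K$ with the following
property. Let $C,C'$ be peripheral circles, possibly equal, with $n(C')\le n(C)$, and
let $x\in C$ and $y\in C'$ be distinct. Then at least one of the following holds:

\textup{(i)} $\diam C\le K|x-y|$;

\textup{(ii)} $x$ and $y$ are joined by an arc of $C$ of diameter at most $K|x-y|$.
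\end{prop}

\begin{proof}
No critical orbit accumulates on $\Gamma$. No critical orbit enters $\Gamma$ either,
for it would then stay in this compact set and accumulate there. So we can fix
$r\le r_0$ such that the disks $B(w,2r)$, $w\in\Gamma$, miss all critical orbits.
Whenever $w=f^m(z)\in\Gamma$, there is then a univalent branch $g:B(w,2r)\to\C$ of
$f^{-m}$ with $g(w)=z$. It omits $\infty$ by the choice of $r_0$. Koebe's theorem gives
\[
B\bigl(z,\tfrac14r|g'(w)|\bigr)\subseteq W_m(z)=g(B(w,r))
\subseteq B\bigl(z,4r|g'(w)|\bigr).
\]
Thus \eqref{shape} holds with $M=32$, and Lemma \ref{size} applies.

Put $n=n(C)$ and $s=|x-y|/\delta$. If $s\ge\rho_n(x)$, then $\diam C\le As$ by
Lemma \ref{size}. Otherwise Lemma \ref{scales}(2) gives $m\ge n$ with
\[
s<\rho_m(x)\le Ls.
\]
In particular $y\in B(x,\delta\rho_m(x))\subseteq W_m(x)$. The points $f^m(x)$ and
$f^m(y)$ lie in $\Gamma$ because $m\ge n(C)\ge n(C')$. They are distinct because $f^m$
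is injective on $W_m(x)$, and their distance is less than $\delta r$ by
Lemma \ref{scales}(1). By \eqref{short} they are joined by a short arc $\alpha$.

Let $g$ be the above inverse branch for $z=x$. Then $g(\alpha)$ is an arc in $W_m(x)$
from $x$ to $y$. It lies in $f^{-m}(\Gamma)$, a finite union of disjoint peripheral
circles, and hence in $C$. Its diameter is at most $32\rho_m(x)\le32Ls$. The
proposition follows with $K=\max\{A,32L\}/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
First take $C'=C$ in Proposition \ref{main}. In both cases (i) and (ii), the points
$x,y$ are joined by an arc of $C$ of diameter at most $K|x-y|$. So the peripheral
circles are uniform quasicircles.

Next take $C'\ne C$, labeled so that $n(C')\le n(C)$, and choose $x,y$ with
$|x-y|=\dist(C,C')$. Case (ii) is impossible since $y\notin C$. Hence (i) holds and
$\Delta(C,C')\ge1/K$. The last assertion follows from Bonk's criterion.
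\end{proof}

\section{Critical orbits accumulating on the peripheral circles}\label{sec-4}

In this section $f$ satisfies the hypotheses of Theorem \ref{thm-2}. Pullbacks of disks
centered on $\Gamma$ may now be branched, but their degrees are bounded.

\subsection{Pullbacks of bounded degree}

\begin{thm}[{Ma\~n\'e \cite[Theorem II]{Man93}}]\label{mane}
Let $\epsilon>0$, and let $w\in\MJ_f$ be neither a parabolic periodic point nor a point
of $\omega(c)$ for a recurrent critical point $c$. There are a connected neighborhood
$U$ of $w$ and an integer $D$ such that, for all $m\ge0$, each component of $f^{-m}(U)$
has spherical diameter at most $\epsilon$ and is mapped to $U$ with degree at most $D$.
\end{thm}

The following is a version of a known distortion lemma; compare \cite{CJY94} and
\cite[Lemma 2.1]{PR98}. We include the proof.

\begin{lema}[Shape of the pullbacks]\label{branched}
For every sufficiently small $r$ there is a function $\eta:(0,1]\to(0,\infty)$, with
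$\eta(t)\to0$ as $t\to0$, such that the following holds. If $x\in\MJ_f$,
$\dist(f^m(x),\Gamma)<r$, and $E\ni x$ is a connected set with
$f^m(E)\subseteq B(f^m(x),tr)$, then
\[
\diam E\le\eta(t)\rho_m(x).
\]
In particular, \eqref{shape} holds with $M=\eta(1)$.
\end{lema}

\begin{proof}
Let $\epsilon$ be less than the spherical distance between any two critical values
of $f$, and put $w=f^m(x)$. By Theorem \ref{mane} and the compactness of $\Gamma$, for
small $r$ all components of $f^{-j}(B(w,2r))$, $j\ge0$, have spherical diameter at most
$\epsilon$ and degree at most $D$, where $D$ depends only on $f$. They are simply
connected by induction on $j$, because a simply connected domain containing at most one
critical value has only simply connected preimage components.

Let $\varphi$ map $\D$ conformally onto the component of $f^{-m}(B(w,2r))$ containing
$x$, with $\varphi(0)=x$. Then $b=(f^m\circ\varphi-w)/(2r)$ is a Blaschke product of
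degree at most $D$, and $b(0)=0$. The Schwarz lemma gives
$\varphi(B(0,1/2))\subseteq W_m(x)$, so $\rho_m(x)\ge|\varphi'(0)|/8$ by Koebe's theorem.

At each point of $\varphi^{-1}(E)$ we have $|b|<t/2$, so some factor of $b$ has modulus
less than $(t/2)^{1/D}$. Hence $\varphi^{-1}(E)$ is covered by at most $D$ open disks of
radius $h=\artanh((t/2)^{1/D})$ in the metric $|dz|/(1-|z|^2)$. Since this set is
connected and contains $0$, it lies in $\{|z|\le\tau\}$, where $\tau=\tanh(2Dh)$.
By Koebe's theorem we may take $\eta(t)=16\tau/(1-\tau)^2$.
\end{proof}

\begin{lema}\label{cover}
No peripheral circle $C$ contains a critical point. Hence $f^m:C\to f^m(C)$ is a
covering for every $m$.
\end{lema}

\begin{proof}
If $f$ has local degree $k$ at $z\in C$, then $f^{-1}(f(C))$ contains $2k$ arcs which
start at $z$ and are otherwise disjoint. Near $z$ this set coincides with the Jordan
curve $C$, so $k=1$.
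\end{proof}

Now fix $r$ so small that Lemma \ref{branched} applies, that $f$ is injective on every
short arc, and that every circle of $\Gamma$ has diameter greater than $(L+1)r$. The
second requirement can be met by Lemma \ref{cover}.

\subsection{The property of uniform quasicircles}

Instead of pulling an arc back we now push one forward, as in
\cite[Lemma 3.3]{QYZ19}.

\begin{prop}[Uniform quasicircles]\label{quasi}
The peripheral circles are uniform quasicircles.
\end{prop}

\begin{proof}
Let $x\ne y$ lie on a peripheral circle $C$, and put $n=n(C)$ and $s=|x-y|/\delta$.
If $s\ge\rho_n(x)$, then $\diam C\le As$ by Lemma \ref{size}. Otherwise take $m$ as in
Lemma \ref{scales}(2), so that $|f^j(x)-f^j(y)|<\delta r$ for $n\le j\le m$. By
Lemma \ref{level} and \eqref{short}, there is an arc $\gamma\subseteq C$ from $x$ to $y$
such that $f^n(\gamma)$ is a short arc with endpoints $f^n(x)$ and $f^n(y)$.

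Suppose that $n\le j<m$ and that $f^j(\gamma)$ is a short arc with endpoints $f^j(x)$
and $f^j(y)$. Then $f^{j+1}(\gamma)$ is an arc of diameter at most $Lr$ with endpoints
$f^{j+1}(x)$ and $f^{j+1}(y)$. By \eqref{short} these points are also the endpoints of a
short arc. The two arcs coincide, since otherwise they would form a circle of $\Gamma$
of diameter at most $(L+1)r$. By induction $f^m(\gamma)$ is short. Hence
$\gamma\subseteq W_m(x)$ and $\diam\gamma\le M\rho_m(x)\le MLs$.
\end{proof}

\subsection{The failure of uniform relative separation}

The idea of comparing two preimages near a critical point is taken from
\cite[Proposition 3.7]{QYZ19}.

\begin{prop}[Circles that are too close]\label{close}
If $\omega(c)$ meets a peripheral circle for some critical point $c$, then the
peripheral circles are not uniformly relatively separated.
\end{prop}

\begin{proof}
Orbits in attracting basins and Siegel disks do not accumulate on $\MJ_f$, so
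$c\in\MJ_f$. The set $\omega(c)$ is forward invariant and therefore meets $\Gamma$.
Fix $t$ with $\eta(t)<1$, and choose $m\ge1$ and $w\in\Gamma$ with $|f^m(c)-w|<tr$. Let
$\Sigma$ be the circle of $\Gamma$ through $w$, and put $\rho=\rho_m(c)$.

The component $E$ of $f^{-m}(B(f^m(c),tr))$ containing $c$ is mapped with degree at
least two. By Lemma \ref{cover}, $w$ is not a critical value of $f^m$. So $E$ contains
two distinct preimages $x,y$ of $w$, which lie on peripheral circles $C,C'$.
By Lemma \ref{branched}, $\diam E\le\eta(t)\rho$.

Since $\diam\Sigma>2r$, a set which $f^m$ maps onto $\Sigma$ is not contained in
$B(c,\rho)$. If such a set contains $x$ or $y$, its diameter is therefore at least
\[
(1-\eta(t))\rho\ge q(t)|x-y|,\qquad\text{where }q(t):=\frac{1-\eta(t)}{\eta(t)}.
\]
This applies to $C$ and to $C'$. If $C=C'$, it also applies to both arcs of $C$ between
$x$ and $y$, because $f^m:C\to\Sigma$ is a covering and $f^m(x)=f^m(y)$. As
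$q(t)\to\infty$ when $t\to0$, Proposition \ref{quasi} excludes $C=C'$ for small $t$.
Thus $C\ne C'$ and $\Delta(C,C')\le1/q(t)$, which is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
The first assertion is Proposition \ref{quasi}. The condition for uniform relative
separation is sufficient by Theorem \ref{thm-1} and necessary by
Proposition \ref{close}.
\end{proof}

\end{document}
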